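\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\FRAG}{\mathrm{FRAG}_{\alpha,-\beta}}
\newcommand{\COAG}{\mathrm{COAG}}
\newcommand{\Rank}{\mathrm{Rank}}

\title{Fragmentation of stable Poisson-Kingman partitions\\
via scaling of a Poisson intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable Poisson-Kingman laws are the mass partitions behind the Gibbs
partitions with index in $(0,1)$. For $0<\beta<\alpha<1$, Ho, James and Lau
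showed that independent $\PD(\alpha,-\beta)$ fragmentation carries such a law
of index $\beta$ to one of index $\alpha$, and they identified the outcome both
unconditionally and given the local time of the input. Their proof rests on
Pitman's coagulation/fragmentation duality and on its description by composed
local times. We give a short proof of the full theorem that uses neither. The
masses are fragmented before they are normalized, and one Laplace functional is
computed. In this calculation the density defining $\PD(\alpha,-\beta)$ is
absorbed by a change of scale in the $\beta$-stable L\'evy measure. With a tag
attached to each mass, the same calculation gives the dual dependent
coagulation, and from it the partition probabilities of the fragmented model.
Pitman's duality for $\beta>0$ is a special case.
\end{abstract}

\section{Introduction}

Exchangeable Gibbs partitions with index $\gamma\in(0,1)$, studied in
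\cite{Pit03,GP06}, are obtained by sampling from the normalized jumps of a
$\gamma$-stable subordinator after the law of the total mass has been changed.
We shall need only the jumps. Let $J_\gamma=(J_{\gamma,i},i\ge1)$ be the points,
in decreasing order, of a Poisson process on $(0,\infty)$ with intensity
\[
\rho_\gamma(dx)=\frac{\gamma}{\Gamma(1-\gamma)}\,x^{-1-\gamma}\,dx .
\]
For $c>0$ and measurable $F\ge0$, this measure satisfies
\begin{equation}\label{scale}
\int F(cx)\,\rho_\gamma(dx)=c^{\gamma}\int F(x)\,\rho_\gamma(dx),
\qquad
\int(1-\e^{-cx})\,\rho_\gamma(dx)=c^{\gamma}.
\end{equation}

We use two textbook facts about point processes
\cite[Proposition 2.10, Theorems 3.9 and 5.6]{LP}. First, the law of a point
process $\{z_i\}$ is determined by its Laplace functional
$\varphi\mapsto\E\exp(-\sum_i\varphi(z_i))$, where $\varphi\ge0$ is measurable.
Second, if $(\xi_i)$ are iid marks independent of $J_\gamma$, and $H$ is
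measurable with values in $[0,\infty]$, there is the exponential formula
\begin{equation}\label{expo}
\E\exp\Big(-\sum_i H(J_{\gamma,i},\xi_i)\Big)
=\exp\Big(-\int\E\big[1-\e^{-H(x,\xi_1)}\big]\rho_\gamma(dx)\Big).
\end{equation}

In particular, $T_\gamma:=\sum_iJ_{\gamma,i}$ is the positive stable variable
with $\E[\e^{-cT_\gamma}]=\e^{-c^\gamma}$. Write $f_\gamma$ for its density and
$g_\gamma$ for the density of $T_\gamma^{-\gamma}$. The sequence
$V_\gamma:=J_\gamma/T_\gamma$ lies in the space $\mathcal P_\infty$ of
nonincreasing nonnegative sequences with sum one. Its law is the
Poisson-Dirichlet distribution $\PD(\gamma,0)$.

\subsection{Stable Poisson-Kingman laws and their local times}

Let $h\ge0$ satisfy $\E[h(T_\gamma)]=1$. Following \cite{Pit03}, write
$V\sim\PK_\gamma(h\cdot f_\gamma)$ if
\begin{equation}\label{PK}
\E[\Omega(V)]=\E[\Omega(V_\gamma)h(T_\gamma)]
\end{equation}
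for all measurable $\Omega\ge0$. Equivalently, $V$ has law
$\int\PD(\gamma|t)h(t)f_\gamma(t)\,dt$, where $\PD(\gamma|t)$ is the law of
$V_\gamma$ given $T_\gamma=t$.

The local time at $1$, or $\gamma$-diversity, of $p\in\mathcal P_\infty$ is
\[
\ell_\gamma(p):=\Gamma(1-\gamma)\lim_{\epsilon\downarrow0}
\epsilon^\gamma\,\#\{i:p_i\ge\epsilon\},
\]
when the limit exists. Put $\tau_\gamma(p):=\ell_\gamma(p)^{-1/\gamma}$. Since
$\rho_\gamma[x,\infty)=x^{-\gamma}/\Gamma(1-\gamma)$, the strong law for Poisson
counts gives $\tau_\gamma(V_\gamma)=T_\gamma$ almost surely. Hence, by
\eqref{PK},
\begin{equation}\label{mixing}
V\sim\PK_\gamma(h\cdot f_\gamma)\quad\Longrightarrow\quad
\tau_\gamma(V)\text{ has density }h(t)f_\gamma(t).
\end{equation}

The two-parameter law $\PD(\gamma,\theta)$ of \cite{PY97} is the case
$h(t)\propto t^{-\theta}$, $\theta>-\gamma$, which is also how it is introduced
in \cite{HJL}. From now on fix
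\[
0<\beta<\alpha<1,\qquad \delta:=\beta/\alpha .
\]
Then $\PD(\alpha,-\beta)$ is given by $h(t)=t^\beta/m$, where, by \eqref{scale},
\begin{equation}\label{m}
m:=\E[T_\alpha^\beta]=\E\int(1-\e^{-xT_\alpha})\,\rho_\beta(dx)
=\int(1-\e^{-x^\alpha})\,\rho_\beta(dx).
\end{equation}
The last integral is finite because $\beta<\alpha$.

\subsection{The infinite block fragmentation operator}

Let $\hat Q,\hat Q^{(1)},\hat Q^{(2)},\ldots$ be iid $\PD(\alpha,-\beta)$ mass
partitions, always independent of the input $p\in\mathcal P_\infty$, and set
\[
\FRAG(p):=\Rank\big(p_i\hat Q^{(i)}_j,\ i,j\ge1\big),
\]
where $\Rank$ denotes decreasing rearrangement. Pitman \cite{Pit99} proved that
this operator takes $\PD(\beta,\theta)$ to $\PD(\alpha,\theta)$, and that it is
reversed by an independent $\PD(\delta,\theta/\alpha)$ coagulation. His proof
compares exchangeable partition probability functions (EPPFs), using the
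two-parameter sampling formula, and returns to mass partitions through
Kingman's correspondence. Bertoin and Pitman \cite{BP00} described the case
$\theta=0$ in terms of the ranges of composed stable subordinators.

The main theorem of Ho, James and Lau \cite[Theorem 2.1]{HJL} gives the law of
$\FRAG(V)$, and its conditional law given $\ell_\beta(V)$, for every
$V\sim\PK_\beta(h\cdot f_\beta)$. They reduce to $h=1$ by the change of measure
\eqref{PK}. The substance of the theorem is then the joint law of
$\FRAG(V_\beta)$ and $\ell_\beta(V_\beta)$. They obtain it from
\cite{Pit99,BP00}, by passing to the dual coagulation and writing
$\ell_\beta(V_\beta)$ as a composition of two local times.

Here we keep their change of measure, but compute this joint law directly. The
point is to fragment $J_\beta$ in place of $V_\beta$. The local time of the
input is then a power of the total mass, and fragmentation preserves the total
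mass. So only one point process has to be identified, and this takes the
four-line calculation \eqref{key} below. No coagulation, EPPF, bridge or
composition of processes is involved.

Section~\ref{sec:frag} contains the complete proof. Sections~\ref{sec:coag}
and~\ref{sec:gibbs} are not needed for it. They show that the two companion
results of \cite{HJL}, on the dual coagulation and on the EPPF, follow from the
same calculation.

The closest earlier argument is that of James \cite{Jam10}, who treats inputs
that are mixtures of generalized gamma laws. He also removes the normalization,
and he compares joint Laplace transforms of the total mass and of one value of
an unnormalized bridge. More recently, James \cite{Jam25} extended the duality
to general subordinators through a coupled system of four mixed Poisson
processes. The trade of a random scale factor for a power tilt, which drives
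\eqref{key}, is a familiar property of power-law Poisson processes in the theory
of Ruelle cascades; see \cite[Lemma 2]{PT07}. Proposition~\ref{prop:key} is an
unnormalized form of the fragmentation property of those cascades, for which see
\cite{BP00,Bas}. It may also be read as a LePage series for a stable point
process in the sense of \cite{DMZ}. Thus our contribution is the short
derivation, and not the statements.

\section{$\FRAG$ applied to $\PK_\beta(h\cdot f_\beta)$ mass partitions}
\label{sec:frag}

Take $J_\alpha$ and $J_\delta$ independent, and put
\[
Y:=T_\alpha T_\delta^{1/\alpha}.
\]
We begin with the fragments of the unnormalized jumps.

\begin{prop}\label{prop:key}
As point processes on $(0,\infty)$,
\begin{equation}\label{points}
\big\{J_{\beta,i}\hat Q^{(i)}_j:\ i,j\ge1\big\}\overset{d}{=}
\big\{T_\delta^{1/\alpha}J_{\alpha,j}:\ j\ge1\big\}.
\end{equation}
Consequently, $(\FRAG(V_\beta),T_\beta)\overset{d}{=}(V_\alpha,Y)$.
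\end{prop}

\begin{proof}
Fix a measurable $\varphi\ge0$. Write $\Phi(z)=\sum_j\varphi(z_j)$ for a
sequence $z$, and let $a=\int(1-\e^{-\varphi})\,d\rho_\alpha$. By \eqref{expo}
and \eqref{scale},
\begin{equation}\label{one}
\E\big[\e^{-\Phi(xJ_\alpha)}\big]=\e^{-ax^\alpha},\qquad x>0.
\end{equation}
So the right side of \eqref{points} has Laplace functional
$\E[\e^{-aT_\delta}]=\e^{-a^\delta}$. By \eqref{expo} with marks
$\hat Q^{(i)}$, minus the logarithm of the Laplace functional of the left side
is
\begin{equation}\label{key}
\begin{aligned}
\int\E\big[1-\e^{-\Phi(x\hat Q)}\big]\rho_\beta(dx)
&=\frac1m\,\E\Big[T_\alpha^\beta\int
   \big(1-\e^{-\Phi(xJ_\alpha/T_\alpha)}\big)\rho_\beta(dx)\Big]\\
&=\frac1m\,\E\int\big(1-\e^{-\Phi(xJ_\alpha)}\big)\rho_\beta(dx)\\
&=\frac1m\int\big(1-\e^{-ax^\alpha}\big)\rho_\beta(dx)\\
&=a^{\delta}.
\end{aligned}
\end{equation}
The first line is the definition of $\PD(\alpha,-\beta)$. The second is
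\eqref{scale} with $c=T_\alpha$, applied for fixed $J_\alpha$. The third is
\eqref{one}. The fourth is \eqref{scale} with $c=a^{1/\alpha}$ followed by
\eqref{m}, and it is immediate if $a$ is $0$ or $\infty$. All integrands are
nonnegative, so Tonelli's theorem justifies the interchanges. This proves
\eqref{points}.

The two sides of \eqref{points} have sums $T_\beta$ and $Y$. Dividing each side
by its sum and ranking gives $\FRAG(V_\beta)$ and $V_\alpha$, respectively.
\end{proof}

For fixed $s>0$, the variable $sT_\delta^{1/\alpha}$ has density
$y\mapsto\omega^{(y)}(s)f_\beta(y)$, where
\begin{equation}\label{omega}
\omega^{(y)}(s):=
\frac{\alpha y^{\alpha-1}f_\delta\big((y/s)^\alpha\big)}{s^\alpha f_\beta(y)}.
\end{equation}

\begin{thm}[Ho, James and Lau {\cite[Theorem 2.1]{HJL}}]\label{thm:main}
Let $V\sim\PK_\beta(h\cdot f_\beta)$ and $\tilde V=\FRAG(V)$.
\begin{enumerate}
\item[(i)] $\tilde V\sim\PK_\alpha(\tilde h\cdot f_\alpha)$, where
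$\tilde h(s):=\E\big[h\big(sT_\delta^{1/\alpha}\big)\big]$. Its local time
$\ell_\alpha(\tilde V)$ has density $\tilde h(s^{-1/\alpha})g_\alpha(s)$.
\item[(ii)] Given $\ell_\beta(V)=y^{-\beta}$, and whatever $h$ is, the variable
$\tau_\alpha(\tilde V)=\ell_\alpha(\tilde V)^{-1/\alpha}$ has density
$\omega^{(y)}(s)f_\alpha(s)$. This is also the density of $T_\alpha$ given
$Y=y$.
\item[(iii)] Given $\ell_\beta(V)=y^{-\beta}$, the mass partition $\tilde V$ has
law
\[
\PD_{\alpha|\beta}(\alpha|y):=\PK_\alpha(\omega^{(y)}\cdot f_\alpha)
=\int_0^\infty\PD(\alpha|s)\,\omega^{(y)}(s)f_\alpha(s)\,ds .
\]
This is also the law of $V_\alpha$ given $Y=y$.
\end{enumerate}
\end{thm}

\begin{proof}
For measurable $\Omega\ge0$, apply in turn \eqref{PK},
Proposition~\ref{prop:key} and \eqref{omega}:
\begin{align}
\E\big[\Omega(\tilde V,\tau_\beta(V))\big]
&=\E\big[\Omega(\FRAG(V_\beta),T_\beta)\,h(T_\beta)\big]\notag\\
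&=\E\big[\Omega(V_\alpha,Y)\,h(Y)\big]\label{joint}\\
&=\int_0^\infty\E\big[\Omega(V_\alpha,y)\,\omega^{(y)}(T_\alpha)\big]\,
h(y)f_\beta(y)\,dy.\label{disint}
\end{align}
If $\Omega$ depends only on its first argument, integrating out $T_\delta$ turns
\eqref{joint} into $\E[\Omega(V_\alpha)\tilde h(T_\alpha)]$. With
\eqref{mixing}, this is (i). Since $\tau_\beta(V)$ has density $hf_\beta$,
formula \eqref{disint} says that $\tilde V$ given $\tau_\beta(V)=y$ has law
$\PK_\alpha(\omega^{(y)}\cdot f_\alpha)$. For $h=1$, the equality of
\eqref{joint} and \eqref{disint} says the same of $V_\alpha$ given $Y=y$. This
is (iii), and (ii) follows from it by \eqref{mixing}.
\end{proof}

\begin{rem}
In \cite{HJL} the variable on which $V_\alpha$ is conditioned is written
$[L_\delta(\ell_\alpha(V_\alpha))]^{-1/\beta}$, where $L_\delta$ is an
independent local time process with
$L_\delta(t)\overset{d}{=}(t/T_\delta)^\delta$. Setting $t=T_\alpha^{-\alpha}$
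shows that this variable and $Y$ have the same joint law with $V_\alpha$. The
two formulations therefore agree.
\end{rem}

\begin{rem}\label{rem:every}
Conditional laws are determined only for almost every $y$, but with the usual
versions there are no exceptional values. Indeed, $tf_\delta(t)$ is bounded and
continuous, and $f_\beta$ is positive and continuous. So
$\E[\omega^{(y)}(T_\alpha)]$ is continuous in $y$. It equals one almost
everywhere, hence everywhere, and Scheff\'e's lemma makes
$\PD_{\alpha|\beta}(\alpha|y)$ continuous in total variation. The version of
$\PD(\beta|y)$ in \cite{Pit03} is specified by joint densities of size-biased
picks which are continuous in $y$, so it is weakly continuous on
$\mathcal P_\infty\subset\ell^1$. Finally, for fixed $(\hat Q^{(i)})$ the map
$\FRAG$ is $1$-Lipschitz in $\ell^1$. Thus (iii) with $h=1$ extends by
continuity: $\FRAG$ takes $\PD(\beta|y)$ to $\PD_{\alpha|\beta}(\alpha|y)$ for
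every $y>0$.
\end{rem}

\section{The dual coagulation via tagged fragments}\label{sec:coag}

To undo the fragmentation we record which fragments share a parent. Given
$p,q\in\mathcal P_\infty$, let $C_1,C_2,\ldots$ be iid with
$\Prob(C_j=l)=q_l$, and set
\[
\COAG(p,q):=\Rank\Big(\sum_{j:\,C_j=l}p_j,\ l\ge1\Big).
\]
These are the ranked jumps of the composition of exchangeable bridges used in
\cite[Section 3]{HJL}. As there, consider the dependent pair $(W,Q)$ with law
\begin{equation}\label{pair}
\E[\Omega(W,Q)]=\E\big[\Omega(V_\alpha,V_\delta)\,h(Y)\big].
\end{equation}
By Tonelli's theorem, $Q\sim\PK_\delta(\hat h\cdot f_\delta)$ with
$\hat h(t):=\E[h(T_\alpha t^{1/\alpha})]$. Likewise, given $\tau_\delta(Q)=t$,
the law of $W$ is $\alpha$-stable Poisson-Kingman with mixing density
$h(st^{1/\alpha})f_\alpha(s)/\hat h(t)$. The remaining assertion of
\cite[Proposition 3.1]{HJL}, the law of $\COAG(W,Q)$, is contained in the next
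result.

\begin{prop}\label{prop:coag}
If $V\sim\PK_\beta(h\cdot f_\beta)$ and $(W,Q)$ has the law \eqref{pair}, then
\[
\big(V,\FRAG(V)\big)\overset{d}{=}\big(\COAG(W,Q),W\big).
\]
\end{prop}

\begin{proof}
Given $(J_\alpha,J_\delta)$, sample the $C_j$ from $q=V_\delta$. Let $(U_i)$ be
iid uniform tags on $[0,1]$, independent of everything else. We claim that
\begin{equation}\label{tagged}
\big\{(J_{\beta,i}\hat Q^{(i)}_j,\,U_i):\ i,j\ge1\big\}\overset{d}{=}
\big\{(T_\delta^{1/\alpha}J_{\alpha,j},\,U_{C_j}):\ j\ge1\big\}.
\end{equation}
For measurable $\varphi(x,u)\ge0$, put
$a(u)=\int(1-\e^{-\varphi(x,u)})\rho_\alpha(dx)$. On the left, use \eqref{expo}
with marks $(\hat Q^{(i)},U_i)$, and then \eqref{key} for each fixed $u$. The
Laplace functional is $\exp(-\int_0^1a(u)^\delta du)$.

On the right, condition on $J_\delta$ and $(U_l)$. The tags $U_{C_j}$ are then
iid and independent of $J_\alpha$, so \eqref{expo} and \eqref{scale} give the
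conditional Laplace functional
\[
\exp\Big(-T_\delta\sum_lV_{\delta,l}\,a(U_l)\Big)
=\exp\Big(-\sum_lJ_{\delta,l}\,a(U_l)\Big).
\]
By the same two formulas its mean is $\exp(-\int_0^1a(u)^\delta du)$, which
proves \eqref{tagged}.

The $U_i$ are almost surely distinct. Adding the masses that share a tag, and
normalizing, we obtain
\begin{equation}\label{triple}
\big(V_\beta,\FRAG(V_\beta),T_\beta\big)\overset{d}{=}
\big(\COAG(V_\alpha,V_\delta),V_\alpha,Y\big).
\end{equation}
Weighting both sides by $h$ of the last coordinate gives the result.
\end{proof}

\begin{rem}
By \eqref{triple}, $Y^{-\beta}$ is almost surely the local time of
$\COAG(V_\alpha,V_\delta)$. If $h(t)\propto t^{-\theta}$ with $\theta>-\beta$,
then $h(Y)\propto T_\alpha^{-\theta}T_\delta^{-\theta/\alpha}$. In that case
$W\sim\PD(\alpha,\theta)$ and $Q\sim\PD(\delta,\theta/\alpha)$ are independent,
and Proposition~\ref{prop:coag} is the duality of \cite{Pit99} for $\beta>0$.
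\end{rem}

\section{Gibbs partitions of $[n]$ produced by $\FRAG$}\label{sec:gibbs}

Sampling $n$ indices independently from a mass partition, and grouping equal
values, gives a partition of $[n]=\{1,\ldots,n\}$. For a sample from $V_\gamma$,
let $p_\gamma(n_1,\ldots,n_k)$ be the EPPF, that is, the probability of a given
partition with block sizes $n_1,\ldots,n_k$. Let $\Prob^{(n)}_{\gamma,0}(k)$ be
the probability of having $k$ blocks.

In this section only, we use the Gibbs property of the input model
\cite[Theorem 8]{Pit03}, \cite{GP06}. It says that the density of $T_\beta$,
given the partition of $[n]$ sampled from $V_\beta$, depends only on $n$ and the
number $j$ of blocks, and equals
\[
f^{(n-j\beta)}_{\beta,j\beta}(y):=
\frac{\beta\,\Gamma(n)\,y^{-n}}{\Gamma(j)\Gamma(n-j\beta)}
\int_0^yf_\beta(v)(y-v)^{n-j\beta-1}\,dv .
\]

\begin{thm}[Ho, James and Lau {\cite[Theorem 4.1]{HJL}}]
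The EPPF of $\PD_{\alpha|\beta}(\alpha|y)$ is
\begin{equation}\label{eppf}
p_\alpha(n_1,\ldots,n_k)\sum_{j=1}^k\Prob^{(k)}_{\delta,0}(j)\,
\frac{f^{(n-j\beta)}_{\beta,j\beta}(y)}{f_\beta(y)} .
\end{equation}
\end{thm}

\begin{proof}
Draw $n$ points independently from the tagged process \eqref{tagged}, with
probabilities proportional to their masses. Let $\tilde\Pi$ group the draws that
give the same point, let $\Pi$ group those that give the same tag, and let $T$
be the total mass.

On the right side of \eqref{tagged}, $\tilde\Pi$ is sampled from $V_\alpha$, and
its blocks are merged according to an independent sample from $V_\delta$. So if
$\sigma$ has block sizes $n_1,\ldots,n_k$, the probability that
$\tilde\Pi=\sigma$ and $\Pi$ has $j$ blocks is
$p_\alpha(n_1,\ldots,n_k)\Prob^{(k)}_{\delta,0}(j)$.

On the left side, $T=T_\beta$ and $\Pi$ is sampled from $V_\beta$. Given
$(J_\beta,\Pi)$, the partition $\tilde\Pi$ arises by splitting the blocks of
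$\Pi$ with independent $\PD(\alpha,-\beta)$ partitions. Hence $\tilde\Pi$ and
$T$ are conditionally independent given $\Pi$. Combining the two descriptions,
\[
\Prob(\tilde\Pi=\sigma,\ T\in dy)=p_\alpha(n_1,\ldots,n_k)
\sum_{j=1}^k\Prob^{(k)}_{\delta,0}(j)\,f^{(n-j\beta)}_{\beta,j\beta}(y)\,dy .
\]
Divide by $f_\beta(y)$ and use Theorem~\ref{thm:main}(iii). This gives
\eqref{eppf} for almost every $y$, and then for every $y$ by continuity
(Remark~\ref{rem:every}).
\end{proof}

Integrating \eqref{eppf} against $h(y)f_\beta(y)\,dy$ gives the EPPF of
$\FRAG(V)$ for $V\sim\PK_\beta(h\cdot f_\beta)$, as in
\cite[Proposition 4.1]{HJL}.

\begin{thebibliography}{99}

\bibitem{Bas}
A.-L. Basdevant (2005).
Ruelle's probability cascades seen as a fragmentation process.
arXiv:math/0501088.

\bibitem{BP00}
J. Bertoin and J. Pitman (2000).
Two coalescents derived from the ranges of stable subordinators.
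\emph{Electron. J. Probab.} \textbf{5}, no.~7, 1--17.

\bibitem{DMZ}
Yu. Davydov, I. Molchanov and S. Zuyev (2008).
Strictly stable distributions on convex cones.
\emph{Electron. J. Probab.} \textbf{13}, 259--321.

\bibitem{GP06}
A. Gnedin and J. Pitman (2006).
Exchangeable Gibbs partitions and Stirling triangles.
\emph{J. Math. Sci.} \textbf{138}, 5674--5685.

\bibitem{HJL}
M.-W. Ho, L.~F. James and J.~W. Lau (2025).
Inverse clustering of Gibbs partitions via independent fragmentation and dual
dependent coagulation operators.
\emph{J. Appl. Probab.}, doi:10.1017/jpr.2025.28.
Statements and proofs are cited from the arXiv version of November 2022.

\bibitem{Jam10}
L.~F. James (2010).
Coag-Frag duality for a class of stable Poisson-Kingman mixtures.
arXiv:1008.2420.

\bibitem{Jam25}
L.~F. James (2025).
Coagulation-fragmentation duality of infinitely exchangeable partitions from
coupled mixed Poisson species sampling models.
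arXiv:2508.18668.

\bibitem{LP}
G. Last and M. Penrose (2018).
\emph{Lectures on the Poisson Process}.
Cambridge University Press.

\bibitem{PT07}
D. Panchenko and M. Talagrand (2007).
Guerra's interpolation using Derrida-Ruelle cascades.
arXiv:0708.3641.

\bibitem{Pit99}
J. Pitman (1999).
Coalescents with multiple collisions.
\emph{Ann. Probab.} \textbf{27}, 1870--1902.

\bibitem{Pit03}
J. Pitman (2003).
Poisson-Kingman partitions.
In \emph{Science and Statistics: A Festschrift for Terry Speed},
IMS Lecture Notes Monogr. Ser. \textbf{40}, 1--34.

\bibitem{PY97}
J. Pitman and M. Yor (1997).
The two-parameter Poisson-Dirichlet distribution derived from a stable
subordinator.
\emph{Ann. Probab.} \textbf{25}, 855--900.

\end{thebibliography}
\end{document}
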